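# A short proof of the counts 30 and 96 on real del Pezzo surfaces of degree 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin and Kharlamov proved that a signed count of the real rational curves of anticanonical degree 2 through a generic point of a real del Pezzo surface of degree 1 is always 30, and that a related count for a Bertini pair is always 96. We give a short proof that treats all real surfaces at once. A sign-reversing reflection replaces the case-by-case enumeration of divisor classes. The count in the class $-2K$, previously quoted from a floor diagram computation, is obtained by integrating over the lines of $\mathbb R^2$ with respect to the Euler characteristic.

## 1. Introduction

### The theorem

Let $X$ be a real del Pezzo surface of degree 1, with canonical class $K$ and real structure $\mathrm{conj}$. The lattice $K^\perp\subset H_2(X;\mathbb Z)=\operatorname{Pic}X$ is even and negative definite of rank 8. Put
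$$\Lambda=K^\perp\cap\ker(1+\mathrm{conj}_*),\qquad r=\operatorname{rk}\Lambda .$$
The real divisor classes form the group $\mathbb ZK\oplus\Lambda$. A *root* is a vector of square $-2$. The curves of anticanonical degree 1 are the members of the pencil $|-K|$ and the $(-1)$-curves. The latter correspond bijectively to the classes $-K-e$, with $e$ a root of $K^\perp$, and are real exactly when $e\in\Lambda$.

In [FK1], the real locus $X_{\mathbb R}$ is given a canonical $\mathrm{Pin}^-$-structure. Its quadratic function, evaluated on the real loci of divisors, defines a map $\hat q:\mathbb ZK\oplus\Lambda\to\mathbb Z/4$ with
$$\hat q(\alpha+\beta)=\hat q(\alpha)+\hat q(\beta)+2\,\alpha\cdot\beta,\qquad \hat q(2\alpha)=0,\qquad \hat q(-K)=1. \tag{1}$$

Rational curves are understood to be reduced and irreducible. For a real nodal curve $A$, let $c_A$ be its number of *cross-points*, that is, real nodes with two real branches. Fix $x\in X_{\mathbb R}$. For $k=0,2,4$ put
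$$S_k=\sum_A i^{\hat q([A])}(-1)^{c_A},$$
where $A$ runs over the real rational curves through $x$ in all classes $-2K-v$ with $v\in\Lambda$ and $v^2=-k$.

Two real structures $X^+,X^-$ on the same surface form a *Bertini pair* if they differ by the Bertini involution.

**Theorem** (Finashin–Kharlamov [FK2]).

1. *For every real del Pezzo surface $X$ of degree 1 and generic $x\in X_{\mathbb R}$,*
$$S_0+S_2+S_4=30.$$
2. *For every Bertini pair $X^\pm$ and generic $x^\pm\in X^\pm_{\mathbb R}$,*
$$(S_2+2S_4)(X^+,x^+)+(S_2+2S_4)(X^-,x^-)=96.$$

Here "generic" means outside a finite union of curves, which we specify during the proof. The proof also shows that the curves counted are then finite in number and at worst nodal. No genericity is required of $X$.

### Previous proofs

The paper [FK2] gives two proofs. The first goes through the eleven real deformation classes and computes $S_4$ from explicit lattices and tables of up to 2160 divisor classes. It takes the values of $S_0$ from Brugallé's floor diagram computation [B]. The second uses the invariance of Welschinger numbers and a real Abramovich–Bertram–Vakil analysis of nodal degenerations. It also takes initial values from [B].

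In [FK3], the independence of the real structure is extended to all anticanonical degrees on del Pezzo surfaces with $K^2\le3$. The sums of even degree are expressed there through Gromov–Witten invariants, which gives 30 again. That proof uses wall-crossing and the symplectic sum formula. The recent paper [FK4] refines these invariants and extends them to conic bundles.

### What is new, and what is used

The new contribution is the proof, specifically two steps.

* Lemma 1 deduces $S_4$ from the signed count of $(-1)$-curves, without identifying $\Lambda$ or $\hat q$.
* Section 5 computes $S_0$ directly, by a single calculation valid for every $X$.

These steps use no deformation of $X$, no classification of real forms, no invariance theorem and no gluing formula.

We use the definition of $\hat q$ only through (1) and the following earlier theorem about curves of degree 1, which is also an input to [FK2].

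**Line count** [FK1, Proposition 3.4.5]. *The number of real $(-1)$-curves with $\hat q=1$, minus the number with $\hat q=-1$, equals $2r$.*

The other tools are classical: Riemann–Roch, the Lefschetz formula, the standard models of del Pezzo surfaces of degrees 1 and 2 (see [D, Chapter 8] and, over $\mathbb R$, [K, §6]), and integration with respect to the Euler characteristic.

We recall the last of these ([V], [vdD, Chapter 4]). Let $\chi$ be the additive Euler characteristic of semialgebraic sets. Thus $\chi(\mathbb R^k)=(-1)^k$, and $\chi$ is the usual Euler characteristic on compact sets. For a semialgebraic function $\varphi$ taking finitely many integer values, put $\int\varphi\,d\chi=\sum_j j\,\chi(\varphi^{-1}(j))$. This integral is linear and satisfies Fubini's theorem for all semialgebraic maps.

## 2. Reduction to two statements

For $v\in\Lambda$ put $\varepsilon(v)=i^{\hat q(v)}$. Since $\Lambda$ is even, (1) gives $\varepsilon(v)=\varepsilon(-v)=\pm1$ and
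$$\varepsilon(v+v')=(-1)^{v\cdot v'}\varepsilon(v)\varepsilon(v'). \tag{2}$$
It also gives $\hat q(-K-v)=1+\hat q(v)$ and $\hat q(-2K-v)=\hat q(v)$. So the line count says that $\sum_{e^2=-2}\varepsilon(e)=2r$, and
$$S_k=\sum_{v\in\Lambda,\ v^2=-k}\varepsilon(v)\,W(v).$$
Here $W(v)=\sum(-1)^{c_A}$, summed over the real rational curves of class $-2K-v$ through $x$.

Put $n=\chi(X_{\mathbb R})-1$. The trace of $\mathrm{conj}_*$ on $H_2(X)$ is $-1-r+(8-r)$. The Lefschetz formula therefore gives $\chi(X_{\mathbb R})=9-2r$, that is,
$$n+2r=8. \tag{3}$$

**Lemma 1.** *Let $\Lambda$ be any even negative definite lattice of rank $r$, and let $\varepsilon:\Lambda\to\{\pm1\}$ satisfy (2). If $\sum_{e^2=-2}\varepsilon(e)=2r$, then $\sum_{v^2=-4}\varepsilon(v)=2r(r-1)$.*

**Proposition 2.** *For generic $x\in X_{\mathbb R}$ and $v\in\Lambda$,*
$$W(v)=\begin{cases}1&\text{if }v^2=-4,\\ n&\text{if }v^2=-2,\\ \tfrac12n^2-n+6&\text{if }v=0.\end{cases}$$

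*Proof of the Theorem.* These two statements and the line count give
$$S_0=\tfrac12n^2-n+6,\qquad S_2=2r\,n,\qquad S_4=\tfrac12(2r)^2-2r .$$
By (3),
$$S_0+S_2+S_4=\tfrac12(n+2r)^2-(n+2r)+6=30,$$
$$S_2+2S_4=2r\,(n+2r-2)=12r .$$
The Bertini involution acts as $-1$ on $K^\perp$. Hence $\Lambda(X^+)$ and $\Lambda(X^-)$ are the two eigenlattices of one involution of $K^\perp$, and their ranks add up to 8. The sum in part 2 is $12\cdot8=96$. ∎

## 3. Proof of Lemma 1

Consider the formal series
$$\Theta_\Lambda=\sum_{v\in\Lambda}\varepsilon(v)\,u^{-v^2/2},\qquad \theta=\sum_{k\in\mathbb Z}u^{k^2}=1+2u+2u^4+\cdots .$$
The hypothesis says that the coefficient of $u$ in $\Theta_\Lambda$ is $2r$. We show by induction on $r$ that this forces $\Theta_\Lambda=\theta^r$. The lemma follows, since the coefficient of $u^2$ in $\theta^r$ is $4\binom r2$.

The case $r=0$ is trivial. If $r>0$, the hypothesis provides a root $e$ with $\varepsilon(e)=1$. By (2), $\varepsilon(ke)=1$ for all $k\in\mathbb Z$. Again by (2), the reflection $v\mapsto v+(v\cdot e)e$ multiplies $\varepsilon(v)$ by $(-1)^{v\cdot e}$. It preserves $v^2$ and the parity of $v\cdot e$. So the terms of $\Theta_\Lambda$ with $v\cdot e$ odd cancel in pairs.

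The vectors with $v\cdot e$ even form the orthogonal sum $\mathbb Ze\oplus\Lambda'$, where $\Lambda'=\Lambda\cap e^\perp$. For $v'\in\Lambda'$ we have $\varepsilon(ke+v')=\varepsilon(v')$. Therefore
$$\Theta_\Lambda=\theta\cdot\Theta_{\Lambda'} .$$
The coefficient of $u$ in $\Theta_{\Lambda'}$ is thus $2r-2=2\operatorname{rk}\Lambda'$. By induction, $\Theta_{\Lambda'}=\theta^{r-1}$. ∎

This cancellation is a lattice version of the cancellation of curves at a wall in [FK2, §4] and [FK3]. Here $e$ need not be a vanishing cycle.

## 4. Proof of Proposition 2 for $v\neq0$

From now on, assume that $x$ is not the base point of $|-K|$, and that it lies on no $(-1)$-curve and on no singular member of $|-K|$. The two arguments of this section are standard, and versions of them appear in [FK2].

**The case $v^2=-4$.** The class $\alpha=-2K-v$ has $\alpha^2=0$ and $-K\cdot\alpha=2$. Riemann–Roch gives $h^0(\alpha)\ge2$, so some $A\in|\alpha|$ passes through $x$.

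Suppose that $A$ is a sum of two curves of degree 1. Their classes are $-K-e_1$ and $-K-e_2$, where each $e_j$ is zero or a root. Since $e_1+e_2=v$, both are roots. Then $x$ lies on a $(-1)$-curve, which we excluded.

So $A$ is reduced and irreducible. It has arithmetic genus 0, hence is smooth and rational. It is unique because $\alpha^2=0$, and is therefore real. Thus $W(v)=1$.

**The case $v^2=-2$.** Here $\alpha=-2K-v=-K+[L]$ for a real $(-1)$-curve $L$. Contracting $L$ gives a real del Pezzo surface of degree 2, whose anticanonical class pulls back to $\alpha$. So $|\alpha|$ defines a real map $\pi:X\to\mathbb P^2$: the contraction of $L$, followed by a double cover branched along a smooth quartic.

Assume that $\pi(x)\ne\pi(L)$, and that $\pi(x)$ lies neither on the quartic nor on any of its finitely many bitangents and inflectional tangents. The members of $|\alpha|$ through $x$ are the pullbacks of the lines through $\pi(x)$. They form a pencil with two base points, both real. Its real members $A$ are of three kinds.

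* Exactly one contains $L$. It is $L+E$, where $E$ is the smooth member of $|-K|$ through $x$. Since $L\cdot E=1$, it has $\chi(A_{\mathbb R})=-1$.
* The smooth members have genus 1 and $\chi(A_{\mathbb R})=0$.
* The finitely many others are rational with one node, and $\chi(A_{\mathbb R})=(-1)^{c_A}$.

Each base point lies on a circle of real members, and a circle has $\chi=0$. Every other real point lies on exactly one real member. Fubini's theorem gives $\chi(X_{\mathbb R})-2=-1+W(v)$, that is, $W(v)=n$. ∎

## 5. Proof of Proposition 2 for $v=0$

### Step 1. The curves in $|-2K|$

The surface $X$ is given in $\mathbb P(1,1,2,3)$ by a real equation
$$z^2=F(t_0,t_1,y),\qquad F=y^3+p_2y^2+p_4y+p_6,$$
where $p_j$ is a form of degree $j$ in $t_0,t_1$. The curve $\overline C=\{z=0\}$ is smooth and irreducible of genus 4. The members of $|-K|$ are the curves $(t_0:t_1)=\text{const}$.

A member of $|-2K|$ is either a sum of two members of $|-K|$ or a curve $A_g=\{y=g(t_0,t_1)\}$, with $g$ a quadratic form. The curve $A_g$ is the double cover $z^2=f_g$ of $\mathbb P^1$, where $f_g=F(t_0,t_1,g)$ is a nonzero sextic form.

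For a nonzero binary form, or polynomial in one variable, whose complex roots have multiplicities $m_j$, put $\delta=\sum(m_j-1)$.

**Lemma 3.** *(a) Only finitely many $g$ have $\delta(f_g)\ge3$. (b) If $x\notin\overline C$, only finitely many $g$ have $\delta(f_g)=2$ and $x\in A_g$.*

*Proof.* Prescribing the multiplicities of the roots of $f_g$, and in (b) also requiring $x\in A_g$, defines a constructible set of forms $g$. If this set is infinite, it contains a holomorphic arc with velocity $\dot g\ne0$. Use an affine coordinate $t$ on $\mathbb P^1$ in which all the points considered are finite.

Along the arc the multiplicities are constant, so the roots move holomorphically. Hence $\dot f_g=F_y(t,g)\,\dot g$ vanishes to order at least $m_j-1$ at the $j$-th root. At a multiple root we have $F=0$ and $F_t+F_y\,g'=0$, so $F_y\neq0$ there because $\overline C$ is smooth. Thus $\dot g$ has at least $\delta(f_g)$ zeros, counted with multiplicity, among the roots of $f_g$.

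In case (b), $\dot g$ also vanishes at $t(x)$, which is not a root of $f_g$ since $z(x)\ne0$. In both cases the nonzero polynomial $\dot g$, of degree at most 2, has three zeros. This is a contradiction. ∎

Assume that $x$ lies neither on $\overline C$ nor on any of the curves $A_g$ in (a). For $A_g\ni x$, the multiplicities of the roots of $f_g$ are then
$$(1^6),\qquad(2,1^4),\qquad(3,1^3)\qquad\text{or}\qquad(2,2,1,1).$$
The normalization of $A_g$ is branched over $6$, $4$, $4$ or $2$ points respectively. So $A_g$ is rational exactly when $f_g$ has two double roots, and by (b) there are finitely many such curves. Each has two nodes. For real $g$, a real double root gives a cross-point exactly when $f_g\ge0$ near it.

### Step 2. Lines in the plane

Choose real coordinates in which $x$ has $(t_0,t_1,y)=(0,1,0)$. Work in the chart $t_0=1$, and write $t=t_1$ and $F=F(t,y)$. The real curves $A_g$ through $x$ then correspond to the nonvertical lines $y=at+b$ of $\mathbb R^2$. On such a line, $F$ restricts to a sextic in $t$ with positive leading coefficient $z(x)^2$. On a vertical line, $F$ restricts to a cubic in $y$.

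Let $C\subset\mathbb C^2$ be the smooth curve $F=0$. Put $\kappa=\chi(C_{\mathbb R})$, and let $\sigma=\operatorname{sign}F:\mathbb R^2\to\{-1,0,1\}$. Then
$$\chi(C)=-9,\qquad \int_{\mathbb R^2}\sigma\,d\chi=n,\qquad\int_{\mathbb R^2}\sigma^2\,d\chi=1-\kappa. \tag{4}$$
Indeed, the curve $E=\{t_0=0\}$ passes through $x$, so it is smooth. Hence $F(0,1,y)$ has three distinct roots, and $C$ is a curve of genus 4 with three points removed. Next, $\chi(E_{\mathbb R})=0$, and $X_{\mathbb R}\setminus E_{\mathbb R}$ has $1+\sigma(P)$ points over each $P\in\mathbb R^2$. So $\chi(X_{\mathbb R})=1+\int\sigma\,d\chi$. Finally, $\sigma^2$ is the indicator function of $\mathbb R^2\setminus C_{\mathbb R}$.

Let $G$ be the space of *all* affine lines in $\mathbb R^2$. The nonvertical lines form a copy of $\mathbb R^2$, with $\chi=1$. The vertical lines form a copy of $\mathbb R$, with $\chi=-1$. The lines through a given point form a circle, with $\chi=0$.

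### Step 3. A function that detects the rational curves

For $\lambda\in G$, let $f=F|_\lambda$ and define:

* $\delta(\lambda)=\delta(f)$;
* $\mu(\lambda)$, the number of distinct real multiple roots of $f$;
* $\nu(\lambda)$, the number of real roots near which $f\le0$, minus the number near which $f\ge0$.

We always have $\delta\le2$. For nonvertical lines this is Step 1, and for vertical lines it holds because $f$ is a cubic. So the following list is complete.

| multiple roots of $f$ | $\nu^2$ | $\delta$ | $\mu$ | $\nu^2+\delta-2\mu$ |
|---|:-:|:-:|:-:|:-:|
| none | 0 | 0 | 0 | 0 |
| one double | 1 | 1 | 1 | 0 |
| one triple | 0 | 2 | 1 | 0 |
| two double, complex conjugate | 0 | 2 | 0 | 2 |
| two real double, $f$ of the same sign near both | 4 | 2 | 2 | 2 |
| two real double, $f$ of opposite signs near them | 0 | 2 | 2 | $-2$ |

The last three rows cannot occur for a cubic. They describe exactly the real rational curves $A\in|-2K|$ through $x$, and in these rows the last entry equals $2(-1)^{c_A}$. Therefore
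$$2W(0)=\int_G(\nu^2+\delta-2\mu)\,d\chi. \tag{5}$$

### Step 4. Three applications of Fubini's theorem

*The integral of $\mu$.* A real multiple root is a real point at which $\lambda$ is tangent to $C$. Each point of $C_{\mathbb R}$ has exactly one tangent line, so
$$\int_G\mu\,d\chi=\kappa. \tag{6}$$

*The integral of $\delta$.* We have $\delta(\lambda)=\deg f-\#(\lambda_{\mathbb C}\cap C)$, where $\lambda_{\mathbb C}$ is the complexified line. The degree integrates to $6-3=3$. A nonreal point $P\in C$ lies on exactly one $\lambda_{\mathbb C}$, namely the line joining $P$ to $\bar P$. A real point lies on a circle of them and contributes 0. So $\#(\lambda_{\mathbb C}\cap C)$ integrates to $\chi(C\setminus C_{\mathbb R})=-9-\kappa$, and
$$\int_G\delta\,d\chi=12+\kappa. \tag{7}$$

*The integral of $\nu^2$.* The real roots of $f$ cut $\lambda$ into open intervals, on which $f$ has successive signs $\sigma_0,\dots,\sigma_k$. Put $I(\lambda)=\int_\lambda\sigma\,d\chi=-\sum_j\sigma_j$. Then
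$$\nu=-\sum_{j=1}^k\frac{\sigma_{j-1}+\sigma_j}2=I+h,\qquad\text{where } h=\frac{\sigma_0+\sigma_k}2 .$$
By Step 2, $h=1$ on nonvertical lines and $h=0$ on vertical ones. Thus $\int_Gh^2\,d\chi=1$. The nonvertical lines through a point form a copy of $\mathbb R$, so by (4),
$$\int_GIh\,d\chi=-\int_{\mathbb R^2}\sigma\,d\chi=-n .$$

Finally, $I(\lambda)^2$ is the integral of $\sigma(P)\sigma(P')$ over $(P,P')\in\lambda\times\lambda$. Two distinct points lie on exactly one line, while a pair with $P=P'$ lies on a circle of lines. By (4),
$$\int_GI^2\,d\chi=\int_{P\ne P'}\sigma(P)\sigma(P')\,d\chi=n^2-(1-\kappa).$$
Expanding $\nu^2=I^2+2Ih+h^2$ gives
$$\int_G\nu^2\,d\chi=n^2-2n+\kappa. \tag{8}$$

Substitute (6), (7) and (8) into (5). The terms in $\kappa$ cancel, leaving
$$2W(0)=n^2-2n+12 .$$
This completes the proof of Proposition 2, and hence of the Theorem. ∎

**Remarks.** For $r=0,1,\dots,8$ the formula gives $W(0)=30,18,10,6,6,10,18,30,46$. These agree with the values from [B] used in [FK2].

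Integration over a space of lines follows Viro's proof of Klein's formula [V]. The integrand in (5) was suggested by the Euler characteristic of the real Hilbert scheme of two points on a curve. The use of such Euler characteristics to detect nodal curves comes from the Yau–Zaslow method; see [Be], [KST] and, for the real case, [KR]. No result on Hilbert schemes is used above.
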